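# Three Kibble–Zurek Regimes in the Dicke Model with Photon Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow ramps through the superradiant transition of the Dicke model are expected to show coherent Kibble–Zurek scaling at weak photon loss and Model-A scaling at strong loss. We prove that a third regime lies between the two. Starting from the full Lindblad equation for $N$ atoms with loss rate $\kappa$, we derive a single scaling equation, with errors controlled in trace norm, that holds for all $\kappa^4N=O(1)$ and includes the closed model. Coherent scaling is lost already at $\kappa\sim N^{-1}$, far below the proposed crossover $\kappa\sim N^{-1/3}$. For $N^{-1}\ll\kappa\ll N^{-1/4}$ the critical mode follows the classical second Painlevé equation, and the ramp exponents are $\nu=9/4$, $z=2/9$, and $\mu=3/2$. In this regime we obtain the slow-ramp Binder ratio and the excitation number in closed form.

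*Introduction.—* The Dicke model has two known critical behaviors. Without loss, its finite-size exponents are $\nu=3/2$ and $z=1/3$ [1]. With fixed photon loss, the soft mode is overdamped and the Model-A values $\nu=2$ and $z=1/2$ apply [2]. Kibble–Zurek (KZ) scaling has been formulated for closed all-to-all models [3,4]. Li and Wang [5] recently treated both cases by power counting and mesoscopic fits, and verified the KZ relation $1/\mu=1/\nu+z$ numerically. By comparing $1/\kappa$ with the critical time scale, they placed the boundary of closed-like dynamics at $\kappa N^{1/3}\sim1$, or at ramp speed $s\sim\kappa^3$.

Other work suggests that weak loss is more subtle. Puebla *et al.* [6] found anti-KZ power laws in fully connected models, to first order in $\kappa/s$ and within a Gaussian theory. Paz and Maghrebi [7] found underdamped critical relaxation with exponent $1/4$ in a weakly dissipative steady state. Zhong [8] has argued that weak dissipation can set the governing time scale even when coherent dynamics dominates. For Hamiltonian sweeps, Itin and Törmä [9] mapped a semiclassical approximation of the Dicke model to the Painlevé II equation. To our knowledge, no controlled theory has treated finite size, finite speed, and accumulated loss together.

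In this Letter, we give such a theory and prove that it is asymptotically exact. Loss heats the soft mode during the whole approach to the transition, which lasts much longer than the critical time. The mode therefore becomes classical long before it becomes damped. This opens a third scaling regime, with its own exponents and order-parameter distribution.

*Dicke model and ramp.—* In the symmetric spin sector $J=N/2$, we consider

$$
\hat H=\omega_0\hat a^\dagger\hat a+\omega_z\hat J_z+\frac{g}{\sqrt N}(\hat a+\hat a^\dagger)\hat J_x,\qquad
\dot{\hat\rho}=-i[\hat H,\hat\rho]+\kappa\big(2\hat a\hat\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\hat\rho\}\big). \tag{1}
$$

The order parameter is $\hat x=(\hat a+\hat a^\dagger)/\sqrt{2\omega_0}$. The critical coupling is $g_c^2=\omega_c^2\omega_z/\omega_0$, where $\omega_c^2=\omega_0^2+\kappa^2$. We ramp $r=(g/g_c)^2-1=st$ from a fixed point $r_0\in(-1,0)$ of the normal phase, reached at time $t_0=r_0/s$. The frequencies $\omega_0,\omega_z>0$ are fixed.

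The squared polariton frequencies $\omega_-^2=\epsilon^2$ and $\omega_+^2=\Omega^2$ are the eigenvalues of

$$
\mathsf K=\begin{pmatrix}\omega_c^2&\omega_c\omega_z\sqrt{1+r}\\ \omega_c\omega_z\sqrt{1+r}&\omega_z^2\end{pmatrix}. \tag{2}
$$

The soft eigenvector is $(\cos\theta,-\sin\theta)$, and the photon weights of the two modes are $c_-=\cos^2\theta$ and $c_+=\sin^2\theta$. For $r,\kappa\to0$,

$$
\epsilon^2\simeq-\bar\omega^2r,\qquad \cos\theta\simeq\bar\omega/\omega_0,\qquad \bar\omega=\omega_0\omega_z/\sqrt{\omega_0^2+\omega_z^2}.
$$

*Heating before the transition.—* Define $m_\pm(t)$ by

$$
\dot m_\pm=-2\kappa c_\pm\,(m_\pm-m_\pm^{\rm ss}),\qquad m_\pm^{\rm ss}=\frac{\omega_c^2+\omega_\pm^2}{2\omega_0\omega_\pm}. \tag{3}
$$

We show below that, outside the critical window, the polaritons are thermal with mean occupations $(m_\pm-1)/2$. The divergence of $m_-^{\rm ss}$ at $r=0$ is integrable, so

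$$
M\equiv m_-(t=0)
$$

is finite. For small $\kappa$ it depends on loss and speed only through $\kappa/s$. From a ground state, $M=1+O(\kappa/s)$.

For $\kappa\gg s$, only times $|t|\sim1/\kappa$ contribute. There $m_-^{\rm ss}\simeq\omega_0/(2\bar\omega\sqrt{s|t|})$ and $c_-\simeq\bar\omega^2/\omega_0^2$, so

$$
M\simeq\int_0^\infty du\,2\kappa c_-e^{-2\kappa c_-u}\frac{\omega_0}{2\bar\omega\sqrt{su}}=\sqrt{\frac{\pi\kappa}{2s}}. \tag{4}
$$

Both the initial state and the microscopic frequencies drop out.

*Scaling theorem.—* Introduce the scales

$$
t_*=(\bar\omega^2s)^{-1/3},\qquad \ell=\sqrt{Mt_*},\qquad x_*=(\bar\omega/\omega_0)\,\ell,
$$

and the three dimensionless parameters

$$
\lambda=\frac{\bar\omega^2M}{\omega_z\,sN},\qquad h=\frac1M,\qquad \gamma=\frac{2\bar\omega^2}{\omega_0^2}\,\kappa t_*. \tag{5}
$$

They measure nonlinearity, quantum fluctuations, and friction. Let $(q,p)$ be the soft-mode coordinates, and set $\tau=t/t_*$, $X=q/\ell$, and $V=pt_*/\ell$. Let $F_L(\tau,X,V)$ solve

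$$
\partial_\tau F=-V\partial_XF+(\lambda X^3-\tau X)\partial_VF-\frac{\lambda h^2}{4}X\partial_V^3F+\gamma\,\partial_V(VF)+\sqrt{\frac{\gamma}{4\pi}}\;\partial_V^2F \tag{6}
$$

with initial condition

$$
F_L(-L)=\frac{1}{\pi B_L}\exp\Big[-\frac{V^2/\sqrt L+\sqrt L\,X^2}{B_L}\Big],\qquad B_L=e^{\gamma L}\,\mathrm{erfc}\sqrt{\gamma L}. \tag{7}
$$

**Theorem.** *Take any sequence of $(N,\kappa,s)$ with $\kappa\ge0$ and $s\to0$ along which $(\lambda,h,\gamma)$ has a finite limit, and use the limiting values in Eqs. (6) and (7). Assume one of the following.*

*(i) Up to a vanishing trace-norm error, both polaritons are initially thermal, with bounded $m_\pm(t_0)\ge1$.*

*(ii) $\kappa/s\to\infty$, and the initial state is arbitrary with a bounded mean number of photons and excited atoms. In this case set $m_\pm(t_0)=1$.*

*Let $\hat\sigma_L(\tau)$ be the product of the soft-mode operator with Wigner function $F_L(\tau)$ and the hard-mode thermal state given by Eq. (3). There is a constant $C$ such that, for all large $L$ and each $\tau\ge-L$,*

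$$
\limsup\,\big\|\hat\rho(\tau t_*)-\hat\sigma_L(\tau)\big\|_1\le CL^{-1/2}. \tag{8}
$$

*Moreover, the distribution of $\hat x/x_*$ converges in total variation to*

$$
\mathcal P(X;\tau,\lambda,h,\gamma)=\lim_{L\to\infty}\int F_L\,dV. \tag{9}
$$

The proof is in Appendices A–C. Case (i) includes the Bogoliubov ground state [10] and the weak-loss Bogoliubov steady state. Since $\gamma>0$ forces $M\to\infty$, the limit always has $h\gamma=0$. We now apply the theorem at fixed $\lambda>0$, where finite size and finite speed compete.

*Closed case and its breakdown: $\kappa N=O(1)$.* Here $s\sim1/N$ and $\gamma=0$. Equation (6) is the Wigner equation for the Hamiltonian $V^2/2-\tau X^2/2+\lambda X^4/4$ with $[X,V]=ih$.

For $\kappa N\to0$ and a ground-state preparation, $h=1$. This proves the closed KZ form $\mathcal F(rN^{2/3},sN)$ for the whole distribution. At any nonzero $\kappa N$, the same oscillator instead receives a thermal state of purity $1/M<1$. Closed scaling thus fails while $\kappa N^{1/3}$ still tends to zero.

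*Painlevé case: $N^{-1}\ll\kappa\ll N^{-1/4}$.* Equation (4) gives

$$
\lambda=\sqrt{\frac\pi2}\,\frac{\bar\omega^2}{\omega_z}\,\frac{\kappa^{1/2}}{s^{3/2}N}. \tag{10}
$$

At fixed $\lambda$ we have $s\sim(\kappa/N^2)^{1/3}$, $h\sim(\kappa N)^{-1/3}$, and $\gamma\sim(\kappa^4N)^{2/9}$. Both $h$ and $\gamma$ vanish in the stated range. The soft mode then obeys

$$
X''=\tau X-\lambda X^3, \tag{11}
$$

with a uniform incoming phase and an exponentially distributed incoming action of mean $1/2$. Ensembles of this form were used in Ref. [9] to approximate vacuum fluctuations. Here loss makes the classical description asymptotically exact.

Bounded observables of $\hat x/x_*$ therefore take the form

$$
\mathcal F\big(r\,\kappa^{-2/9}N^{4/9},\;s\,\kappa^{-1/3}N^{2/3}\big),\qquad t_*\sim\kappa^{-1/9}N^{2/9},\qquad x_*^2\sim\kappa^{2/9}N^{5/9}. \tag{12}
$$

The powers of $N$ give

$$
\boxed{\nu=9/4,\qquad z=2/9,\qquad \mu=3/2.} \tag{13}
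$$

These satisfy $1/\mu=1/\nu+z$. They are exponents of the ramp, and they differ from those of both the ground state and the steady state.

Two quantities can be evaluated in closed form (Appendix D). At $r=0$ and $\lambda\to\infty$, the limiting distribution is proportional to $\exp(-\mathrm{const}\cdot E^{3/4})$, where $E$ is the quartic-oscillator energy. This is not a Gibbs law. Its Binder ratio $U=1-\langle X^4\rangle/3\langle X^2\rangle^2$ is

$$
U=1-\frac{\Gamma(1/4)^4\,\Gamma(7/3)}{144\,\Gamma(3/4)^4\,\Gamma(5/3)^2}\approx0.2225. \tag{14}
$$

After the transition, at $\tau\to\infty$, the mean soft-mode action in units of $\hbar$ is, for every $\lambda>0$,

$$
\frac{n_{\rm ex}}{M}=\frac14+\frac{\psi\big(1+2/(\pi\lambda)\big)+\gamma_E}{2\pi\lambda}. \tag{15}
$$

Here $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.

*Damped case: $\kappa^4N$ fixed.* Now $h=0$ and $\gamma>0$, so Eq. (6) is a Kramers equation. Its time scale $t_*\sim N^{1/4}$ agrees with Ref. [7]. Model A is the overdamped limit of this equation.

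*Time scales and crossover.—* The three regimes are compared below. The last row is the known result [2,5], with $U$ computed from the weight $e^{-X^4}$. The closed value of $U$ is the extrapolation of Ref. [5].

| Loss | Critical dynamics | $\nu$ | $z$ | $\mu$ | Slow-ramp $U$ |
|---|---|---|---|---|---|
| $\kappa\ll N^{-1}$ | quantum quartic oscillator | $3/2$ | $1/3$ | $1$ | $0.102$ |
| $N^{-1}\ll\kappa\ll N^{-1/4}$ | classical Painlevé II | $9/4$ | $2/9$ | $3/2$ | $0.2225$ |
| $\kappa\gg N^{-1/4}$ | Model A | $2$ | $1/2$ | $1$ | $0.2705$ |

The line $s\sim\kappa^3$ of Ref. [5] is the line $\gamma\sim1$, and it correctly marks the onset of friction. Closed scaling, however, requires the much stronger condition $s\gg\kappa$.

The difference persists in the thermodynamic limit. For $\lambda=\gamma=0$, Eq. (6) gives a Gaussian with $\langle X^2\rangle=\frac\pi2[\mathrm{Ai}^2(\tau)+\mathrm{Bi}^2(\tau)]$, so the variance of the order parameter is $M$ times its closed value. For $s\gg\kappa$, the excess at $r=0$ scales as $\kappa s^{-4/3}$, which is the anti-KZ law of Ref. [6]. For $\kappa^3\ll s\ll\kappa$, the variance scales as $\kappa^{1/2}s^{-5/6}$, whereas the closed law is $s^{-1/3}$.

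*Outlook.—* The third regime is relevant to mesoscopic parameters. For example, $\kappa=0.1$ and $N=100$, with $\omega_0=\omega_z=1$, give $\kappa N=10$ and $\kappa^4N=0.01$. Our results are asymptotic, and we have not tested their accuracy at such sizes. The theorem does not cover $\kappa^4N\to\infty$ and does not determine the correction exponent fitted in Ref. [5]. It controls distributions and bounded observables, so the moments quoted above are those of the limiting distributions. We do not prove that unbounded finite-$N$ moments converge to them.

## End Matter

The proof constructs a trial state and bounds its failure to solve Eq. (1), using first-order averaging [12] to remove oscillating terms. The symbol $\lesssim$ hides constants that are uniform along the sequence, and $\asymp$ denotes a two-sided bound. In Appendix B the constants are also independent of $L$. The hypotheses give $\kappa\lesssim1/t_*\to0$ and $N\gtrsim M/s$.

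*Appendix A: Phase-space equation and error bounds.—* With $\hat n=\hat b^\dagger\hat b$, write

$$
\hat J_z=\hat n-N/2,\qquad \hat J_x=\tfrac{\sqrt N}{2}\big[\hat b^\dagger(1-\hat n/N)_+^{1/2}+\text{h.c.}\big].
$$

The subspace $n\le N$ is invariant. This extends the generator $\mathcal L$ of Eq. (1) to the two-mode Fock space without changing the physical solution. The evolution contracts the trace norm, so any Hermitian trial operator with a Schwartz Wigner function obeys

$$
\|\hat\rho(t)-\hat\sigma(t)\|_1\le\|\hat\rho(t')-\hat\sigma(t')\|_1+\int_{t'}^t\|\dot{\hat\sigma}-\mathcal L\hat\sigma\|_1\,du. \tag{A1}
$$

We call the integrand the *defect*. No a priori estimate on $\hat\rho$ is needed.

Let $y=(b+b^\dagger)/\sqrt{2\omega_z}$, and let $p_x,p_y$ be conjugate to $x,y$. After the canonical shift $v=p_x-\kappa x$, the quadratic part of the Wigner equation is exactly

$$
\partial_tW=\{H_2,W\}+2\kappa\,\partial_v(vW)+\frac{\kappa}{2\omega_0}\big[(\partial_x-\kappa\partial_v)^2+\omega_0^2\partial_v^2\big]W, \tag{A2}
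$$

with $H_2=\frac12(v^2+p_y^2)+\frac12(x,y)\mathsf K(x,y)^T$. The rest of the Hamiltonian is $\hat H_4+\hat R$, where $\hat H_4$ has the Weyl symbol

$$
H_4=-\frac{\omega_c\omega_z\sqrt{1+r}}{4N}\,xy\Big(\omega_zy^2+\frac{p_y^2}{\omega_z}-2\Big), \tag{A3}
$$

and

$$
\hat R=\tfrac g2(\hat a+\hat a^\dagger)\big[\hat b^\dagger d(\hat n)+d(\hat n)\hat b\big],\qquad d(n)=(1-n/N)_+^{1/2}-1+\frac{n}{2N}.
$$

Since $|d(n)|\le n^2/2N^2$, the operator $\hat R$ is a sum of two terms of the form (operator of norm $O(N^{-2})$) $\times$ (polynomial of degree six).

We pass to normal coordinates $x=q\cos\theta+Q\sin\theta$ and $y=-q\sin\theta+Q\cos\theta$, with momenta $p,P$. The time dependence of $\theta$ adds a term $\pm\dot\theta(qP-Qp)$ to the Hamiltonian, with $\dot\theta=O(s)$.

Each trial Wigner function will be a density $f$ in variables scaled by widths that satisfy

$$
\Delta_q\Delta_p\ge1,\qquad \Delta_Q\Delta_P\ge1,\qquad \Delta_p\lesssim1,\qquad \Delta_Q,\Delta_P\asymp1.
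$$

We write $f=O(\eta)$ if every Schwartz seminorm of $f$ is $\lesssim\eta$. For two modes, the trace norm of an operator is at most $C\sum_{|j|\le5}\|\partial^jW\|_{L^1}$ [11]. A unitary squeeze makes the two widths of each mode equal, and hence at least $1$. It follows that

$$
f=O(\eta)\quad\Longrightarrow\quad\text{trace norm}\lesssim\eta. \tag{A4}
$$

Left or right multiplication by a canonical operator acts on $W$ as the corresponding variable plus $\pm i/2$ times the derivative in the conjugate variable. A factor $q$ therefore costs at most $O(\Delta_q)$, and any other factor costs $O(1)$. In a commutator at least one factor acts as a derivative, at a cost $\lesssim1/\Delta_p$. For $f=O(1)$ this gives

$$
[\hat H_4,\hat\sigma]=O\Big(\frac{\Delta_q^3}{N\Delta_p}\Big),\qquad \|[\hat R,\hat\sigma]\|_1\lesssim\frac{\Delta_q^6}{N^2}. \tag{A5}
$$

*Appendix B: Approach to the critical window.—* We treat $t_0\le t\le t_1=-Lt_*$ and write $m=m_-$. On this interval $c_\pm\asymp1$, $\Omega-\epsilon\asymp1$, $\epsilon^2\asymp s|t|$, and $-\dot\epsilon\asymp s/\epsilon$.

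*Occupations.* By Eq. (3), $m(t)$ is a weighted average of $m(t_0)$ and earlier values of $m^{\rm ss}_-\asymp1/\epsilon$, with memory time of order $1/\kappa$. Hence

$$
1\le m\lesssim\frac1\epsilon,\qquad \frac1m\lesssim\epsilon+\sqrt{\frac s\kappa},\qquad m\lesssim M\asymp1+\sqrt{\frac\kappa s},\qquad 1\le m_+\lesssim1. \tag{B1}
$$

For the second bound, keep only the last interval of length $1/\kappa$, on which $\epsilon(t')^2\lesssim\epsilon(t)^2+s/\kappa$. If that interval reaches back past $t_0$, the bound follows from $m\ge1$. For the third, insert $\epsilon(t')^2\gtrsim s(t-t')$ in the average, and use the second bound at $t=0$ to bound $M$ from below. In particular, $M\lesssim t_*$.

*Scaled equation.* Take $\Delta_q=\sqrt{m/\epsilon}$, $\Delta_p=\sqrt{m\epsilon}$, $\Delta_Q=\sqrt{m_+/\Omega}$, and $\Delta_P=\sqrt{m_+\Omega}$. In the scaled variables $w\in\mathbb R^4$, the product of thermal states is the fixed Gaussian $G=\pi^{-2}e^{-|w|^2}$. Apart from $\hat R$, the equation is

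$$
\partial_tf=(\epsilon\,\partial_{\phi_-}+\Omega\,\partial_{\phi_+}+\mathcal A+\mathcal N)f. \tag{B2}
$$

Here $\phi_\pm$ are the oscillator phases, $\mathcal N$ comes from $H_4$, and $\mathcal A$ collects the remaining linear drift and diffusion. Define

$$
\alpha=\kappa+\frac{s}{\epsilon^2},\qquad \beta=\frac{s}{\epsilon^2},\qquad \eta=\frac\alpha\epsilon.
$$

Then $\eta$ increases with $t$, and $\eta(t_1)\lesssim L^{-1/2}$.

The dissipator and the terms $\dot m_\pm/m_\pm$ contribute coefficients $\lesssim\kappa/(m\epsilon)$, which is $\lesssim\alpha$ by Eq. (B1). The terms $\dot\epsilon/\epsilon$, $\dot\Omega/\Omega$, and $\dot\theta\Delta_q$ are $\lesssim s/\epsilon^2$. Thus $\mathcal A=O(\alpha)$. By Eq. (A5), $\mathcal N=O(m/N\epsilon^2)=O(\beta)$. Every coefficient is a sum of smooth functions of $r$ times powers of $\epsilon,m,m_+$, so a time derivative costs a further factor $\alpha$.

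*Linear evolution.* Let $G_\delta$ solve Eq. (B2) without $\mathcal N$, starting from $G$. It is Gaussian, with covariance $\frac12\mathbb 1+\delta$. We claim that

$$
|\delta(t)|\lesssim\eta(t). \tag{B3}
$$

Write the drift matrix as $A=A_0+A_1$, where $A_0$ generates the two rotations. Then $\dot\delta=A\delta+\delta A^T+S$, with $A_1,S=O(\alpha)$.

Let $\Pi$ denote the average over both phases. On mode $\pm$, the symmetric part of $\Pi A_1$ equals

$$
-\kappa c_\pm-\frac{\dot m_\pm}{2m_\pm}=-\kappa c_\pm\frac{m^{\rm ss}_\pm}{m_\pm}\le-c\kappa
$$

for a constant $c>0$. The diffusion in Eq. (A2) contributes $+\kappa c_\pm m_\pm^{\rm ss}/m_\pm$ to $\Pi S$. Hence $\Pi S=0$.

The nonzero frequencies $2\epsilon$, $2\Omega$, and $\Omega\pm\epsilon$ are all $\gtrsim\epsilon$. We can therefore solve $[A_0,T]=\Pi A_1-A_1$ with $T=O(\eta)$ and $\dot T=O(\alpha\eta)$. The substitution $w=(1+T)\tilde w$ changes the drift to $A_0+\Pi A_1+O(\alpha\eta)$, where

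$$
\alpha\eta\lesssim\kappa^2/\epsilon+s^2/\epsilon^5.
$$

For large $L$ the first term is absorbed by the damping. The second has time integral $\lesssim s/\epsilon^3\lesssim1$. The fundamental matrix of $A$ thus satisfies

$$
\|\mathsf U(t,t')\|\lesssim e^{-c\kappa(t-t')/2}. \tag{B4}
$$

Since $\Pi S=0$, we can also solve $A_0\delta_1+\delta_1A_0^T=-S$ with $\delta_1=O(\eta)$. The difference $\delta-\delta_1$ has a source $O(\alpha\eta)$. Therefore

$$
|\delta-\delta_1|\lesssim\eta(t_0)+\int_{t_0}^te^{-c\kappa(t-t')}\Big(\frac{\kappa^2}{\epsilon}+\frac{s^2}{\epsilon^5}\Big)dt'\lesssim\eta(t),
$$

which proves Eq. (B3).

*Nonlinear evolution.* The phase average of $\hat H_4$ commutes with both number operators, so $\Pi\mathcal NG=0$. The remaining phase harmonics $(\mathcal NG)_k$ have $|k_-|+|k_+|\le4$ with $k_-+k_+$ even. Take the trial function

$$
f=G_\delta+\chi,\qquad \chi=-\sum_{k\ne0}\frac{(\mathcal NG)_k}{i(k_-\epsilon+k_+\Omega)}.
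$$

All denominators are $\gtrsim\epsilon$, except $\pm(\Omega-3\epsilon)$ near its zero, which we treat below. So $\chi=O(\beta/\epsilon)$, and the defect is

$$
\dot\chi-(\mathcal A+\mathcal N)\chi-\mathcal N(G_\delta-G)=O(\alpha\beta/\epsilon).
$$

Using $|dt|\asymp\epsilon\,|d\epsilon|/s$, its integral is at most a constant times

$$
\int_{\epsilon(t_1)}^\infty\Big(\kappa+\frac s{\epsilon^2}\Big)\frac{d\epsilon}{\epsilon^2}\lesssim\eta(t_1).
$$

The resonance $\Omega=3\epsilon$ is crossed at most once, at a rate $\asymp s$ and with $\epsilon\asymp1$. Put $\zeta=(\kappa+s)^{1/3}$, and smoothly switch off the two resonant terms of $\chi$ where $|\Omega-3\epsilon|\lesssim\zeta$. This leaves a defect $O(s)$ for a time $O(\zeta/s)$. The small denominators and the cutoff add a defect $O\big(s(\kappa+s)/\zeta^2\big)$ for a time $O(1/s)$. Both contribute $O(\zeta)\to0$.

Finally, Eq. (A5) bounds the contribution of $\hat R$ by

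$$
\int\frac{m^3}{\epsilon^3N^2}\,dt\lesssim\frac{Ms}{\epsilon(t_1)}\lesssim\frac{M}{t_*^2}\to0.
$$

In case (i), the initial mismatch also vanishes. Equations (A1) and (A4) then give

$$
\limsup\|\hat\rho(t_1)-\hat\rho_G(t_1)\|_1\lesssim L^{-1/2}, \tag{B5}
$$

where $\hat\rho_G$ is the state with scaled Wigner function $G$.

In case (ii), first truncate the initial state to finitely many Fock levels, at a uniformly small cost. Use its linear evolution as the trial state for a time $K/\kappa$. For fixed $K$ the integrated defect is $O(1/\kappa N)\to0$, because $\kappa N\gtrsim\kappa M/s\to\infty$. This trial function is the initial one transported by $\mathsf U$ and convolved with a Gaussian. By Eq. (B4), it ends within $O(e^{-cK/2})$ of $G_\delta$. Continue as above, then let $K\to\infty$ and remove the truncation. This gives Eq. (B5) again.

*Appendix C: The critical window.—* Fix $L$ and a bounded interval of $\tau\ge-L$.

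*Regularity.* We need $F_L(\tau)$ to remain a Schwartz function. If $h>0$, then $\gamma=0$ and the evolution is unitary. Put $\mathcal E=1+X^2+V^2/2+\lambda X^4/4$. The operators $[X^2,\hat{\mathcal E}^k]\hat{\mathcal E}^{-k}$ are bounded, so Gronwall's inequality propagates every norm $\|\hat{\mathcal E}^k\Psi\|$. The thermal weights decay geometrically, which gives the claim.

If $h=0$, then $F_L(\tau,X,V)=e^{\gamma(\tau+L)}\,\mathbb E\,F_L(-L,\tilde X,\tilde V)$, where $(\tilde X,\tilde V)$ is the endpoint of the Langevin path run backward from $(X,V)$. Let $\Xi$ be the maximum modulus of the integrated noise; it has Gaussian tails. Subtracting the integrated noise from $V$ gives

$$
|d\mathcal E^{1/4}/d\tau|\lesssim\mathcal E^{1/4}+\Xi.
$$

The values of $\mathcal E^{1/4}$ along a path are therefore comparable, up to $O(\Xi)$. The linearized flow has frequency $O(1+\sqrt\lambda|X|)$. Thus each derivative of the flow, and each polynomial in $(X,V)$, is bounded by $\exp[C(\tilde{\mathcal E}^{1/4}+\Xi)]$, with $\tilde{\mathcal E}$ evaluated at the endpoint. The initial Gaussian and its derivatives decay at least as $\exp(-c\,\tilde{\mathcal E}^{1/2})$. All Schwartz seminorms are then bounded by multiples of $\mathbb E\,e^{C\Xi}<\infty$.

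*Matching.* We have $\epsilon(t_1)t_*\to\sqrt L$. If $\gamma>0$, the integral in Eq. (4), evaluated at $t_1$, gives $m(t_1)/M\to B_L$. If $\gamma=0$, then $|M-m(t_1)|/M\lesssim\sqrt L\,\kappa t_*^2/M\to0$, and $B_L=1$. Hence $\|\hat\rho_G(t_1)-\hat\sigma_L(-L)\|_1\to0$.

*Defect.* Now take $\Delta_q=\ell$ and $\Delta_p=\ell/t_*\lesssim1$, keeping the hard-mode widths as before. Apart from $\hat R$, the generator in the time $\tau$ is $t_*\Omega\,\partial_{\phi_+}+\mathcal B$. The operator $\mathcal B$ consists of the following terms, whose coefficients and their $\tau$-derivatives are bounded.

1. The soft oscillator gives $-V\partial_X-\tau X\partial_V+o(1)$.

2. The dissipator has coefficients $\lesssim\kappa t_*^2/M\lesssim\sqrt{\kappa t_*}$. Its purely soft part is
$$
\gamma\,\partial_V(V\,\cdot)+\frac{\gamma\omega_0t_*}{4M}\,\partial_V^2+o(1).
$$
For $\gamma>0$, Eq. (4) reads $M\simeq\frac12\sqrt{\pi\gamma}\,\omega_0t_*$, so the diffusion constant tends to $\sqrt{\gamma/4\pi}$. For $\gamma=0$ it tends to zero.

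3. By Eq. (A5), $H_4$ has coefficients $O(Mt_*^3/N)=O(1)$. Its $q^4$ term is $\bar\omega^4q^4/(4\omega_zN)$, up to a factor $1+o(1)$, and gives $\lambda X^3\partial_V-\frac14\lambda h^2X\partial_V^3$. Monomials with at most two factors of $q$ cost $O(t_*\ell^2/N)=O(1/t_*)$. The only other monomial is $q^3Q$.

4. The rotation of the normal modes costs $O(st_*\ell)=O(1/t_*)$. The changing hard-mode widths give purely hard terms of size $O(1)$.

Let $G_+$ be the scaled hard-mode Gaussian, and let $\Pi_+$ be the average over $\phi_+$. Acting on $F_LG_+$, the mixed dissipative terms and $q^3Q$ are odd in the hard variables and average to zero. The purely hard linear terms average to zero by Eq. (3), as in Appendix B. Therefore

$$
\Pi_+\mathcal B(F_LG_+)=(\partial_\tau F_L)\,G_++o(1).
$$

The trial function

$$
f=F_LG_+-\frac{1}{t_*\Omega}\,\partial_{\phi_+}^{-1}(1-\Pi_+)\mathcal B(F_LG_+)
$$

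differs from $F_LG_+$ by $O(1/t_*)$ and has defect $o(1)$. The remainder $\hat R$ adds $t_*\ell^6/N^2\lesssim M/t_*^2\to0$. Together with Eqs. (A1) and (B5), this proves Eq. (8).

*The limit $L\to\infty$.* Apply Eq. (8) for two values $L$ and $L'$, and measure $q/\ell$. The $X$-marginals of $F_L$ and $F_{L'}$ differ in $L^1$ by at most $C(L^{-1/2}+L'^{-1/2})$, so the limit in Eq. (9) exists. Finally, $x/x_*=[1+o(1)]X+O(1/\ell)\,Q$ with $\ell\to\infty$. In the state $\hat\sigma_L$, the last term only convolves the marginal with a Gaussian of vanishing width. This completes the proof. ∎

*Appendix D: Closed forms in the Painlevé regime.—* The function $Y=\sqrt{\lambda/2}\,X$ solves $Y''=\tau Y-2Y^3$. We use the following results of Its and Kapaev [13], in the form given in Ref. [9]. Real solutions are labeled by an incoming action $I_-$ and phase $\phi$, through

$$
Y\simeq\sqrt{2I_-}\,|\tau|^{-1/4}\sin\big(\tfrac23|\tau|^{3/2}+\tfrac32I_-\ln|\tau|+\phi\big),\qquad \tau\to-\infty.
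$$

For almost every $\phi$, the solution at $\tau\to+\infty$ oscillates about $\pm\sqrt{\tau/2}$ with action

$$
I_+=\frac1{2\pi}\ln\frac{e^{2\pi I_-}}{2\sqrt{e^{2\pi I_-}-1}\;|\sin(\phi-\phi_0)|}, \tag{D1}
$$

where $\phi_0$ depends only on $I_-$.

Actions in the $(X,V)$ plane are $\mathcal J=2I/\lambda$. Since the flow preserves area, $F_L\to\pi^{-1}e^{-2\mathcal J_-}$. Thus $\phi$ is uniform and $I_-$ is exponential with mean $\lambda/4$.

*Excitation number.* The phase average of $\ln|2\sin\phi|$ vanishes. Equation (D1) then gives

$$
\langle I_+\rangle=\frac{\langle I_-\rangle}2-\frac{1}{4\pi}\big\langle\ln(1-e^{-2\pi I_-})\big\rangle=\frac\lambda8+\frac1{4\pi}\sum_{k\ge1}\frac1{k(1+k\pi\lambda/2)}.
$$

The sum equals $\psi\big(1+2/(\pi\lambda)\big)+\gamma_E$. The physical action is $M\mathcal J$, which yields Eq. (15). The same averaging underlies the logarithmic excitation law of Ref. [9].

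*Binder ratio.* Set $X=\lambda^{-1/6}X'$, $V=\lambda^{1/6}V'$, and $\tau=\lambda^{2/3}\tau'$. After rescaling time, the Hamiltonian is $V'^2/2-\tau'X'^2/2+X'^4/4$, and $\tau'$ advances at the rate $1/\lambda$.

For $\tau'\le0$ there is no separatrix, and the frequency at fixed action is bounded below. The classical adiabatic theorem [12] therefore applies. Its error term is $O(\lambda^{-1}|\tau'|^{-5/2})$ per unit $\tau'$ as $\tau'\to-\infty$, and so is integrable. As $\lambda\to\infty$, the density at $\tau=0$ tends to $\pi^{-1}e^{-2\mathcal J}$, where $\mathcal J\propto E^{3/4}$ is the action of the pure quartic oscillator.

An orbit of amplitude $X_0\propto\mathcal J^{1/3}$ has position density proportional to $(X_0^4-X'^4)^{-1/2}$. Its moments are

$$
\overline{X'^2}=\frac{4\,\Gamma(3/4)^2}{\Gamma(1/4)^2}\,X_0^2,\qquad \overline{X'^4}=\frac{X_0^4}{3}.
$$

The exponential law for $\mathcal J$ gives $\langle X_0^4\rangle/\langle X_0^2\rangle^2=\Gamma(7/3)/\Gamma(5/3)^2$. Inserting these in the definition of $U$ gives Eq. (14).
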